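\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The Exact Cost of Approximate Differential Privacy for\\ Sparse Means in the Gaussian Sequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $(\eps,\delta)$-differentially private estimation of a $k$-sparse mean in the unit ball of $\R^d$ from $n$ Gaussian observations. The known bounds on the privacy part of the minimax risk differ by a factor of $\log^2(ed/k)$. We determine the risk up to universal constants for all $k$ and $d$ and all $0\le\delta\le\eps/n$. If $\delta\ge e^{-\sqrt k}$, the privacy part is $k^2/(n\eps)^2$ in every dimension, the same as when the support is known. As $\delta$ decreases, it passes through two further regimes and reaches the rate of pure privacy. More generally, we give a formula for the private minimax risk of every solid permutation-invariant subset of the unit ball.
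\end{abstract}

\section{Introduction}

Sparse mean estimation is the simplest high-dimensional problem in which to measure the statistical cost of privacy. One observes independent vectors $X_1,\dots,X_n\sim N(\theta,I_d)$ and knows that $\theta$ lies in a set $\Theta\subseteq\R^d$. A randomized estimator $\hat\theta$ is \emph{$(\eps,\delta)$-private} \cite{DMNS} if
\[
\P\{\hat\theta(x)\in E\}\le e^{\eps}\,\P\{\hat\theta(x')\in E\}+\delta
\]
for all events $E$ and all data sets $x,x'$ that differ in one record. Privacy is called pure if $\delta=0$ and approximate otherwise. The private minimax risk is
\[
R(\Theta):=\inf_{\hat\theta}\ \sup_{\theta\in\Theta}\ \E_\theta\|\hat\theta-\theta\|^2,
\]
where the infimum is over $(\eps,\delta)$-private estimators and $\|\cdot\|$ is the Euclidean norm. The main example is
\[
\Theta_k:=\{\theta\in\R^d:\ \|\theta\|_0\le k,\ \|\theta\|\le1\}.
\]

Without privacy, the risk over $\Theta_k$ is of order $k\log(ed/k)/n$ as long as this is below one \cite{DJ}. If the support of $\theta$ is known, privacy adds a term of order $k^2/(n\eps)^2$ \cite{KLSU,KMS}. If the support is unknown, purely private hypothesis selection \cite{BKSW,GH} pays for the entropy of the support as well, which multiplies this term by $\log^2(ed/k)$. Does approximate privacy also have to pay for the unknown support, and if so, how much?

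Cai, Wang and Zhang \cite{CWZ} studied this question for sub-Gaussian data. Their estimator has a privacy term of order $(k\log d)^2\log(1/\delta)\log n/(n\eps)^2$. The journal version of their paper states a lower bound of order $(k\log d)^2/(n\eps)^2$. The current arXiv version replaces it by the much smaller quantity
\[
\min\{k\log(ed/k),\ \log(\eps/\delta)\}^2/(n\eps)^2 .
\]
For the usual choice $\delta=n^{-O(1)}$, this leaves the whole factor $\log^2(ed/k)$ undecided. The recent estimator of \cite{AFNNTZ} is again based on repeated private selection. Other recent work concerns efficient algorithms under pure privacy \cite{GH,Pure} or support recovery in regression \cite{GuCai}.

We have two aims: (a) to find the order of $R(\Theta_k)$ with no logarithmic gap, and (b) to do the same for every solid permutation-invariant parameter set. For $1\le j\le d$, put
\begin{equation}\label{tau}
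\Lambda:=\log\frac e\delta,\qquad L_j:=\log\frac{ed}j,\qquad
\tau_j^2:=\frac{L_j}{n}+\frac{j+\min(\Lambda,L_j)\min(\Lambda,jL_j)}{n^2\eps^2},
\end{equation}
with $\Lambda=\infty$ when $\delta=0$. We write $A\asymp B$ if $A/B$ lies between two positive universal constants. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\begin{theorem}\label{sparse}
Suppose that $1/n\le\eps\le1$ and $0\le\delta\le\eps/n$. Then, for all $1\le k\le d$,
\[
R(\Theta_k)\asymp\min\{1,\ k\tau_k^2\}.
\]
\end{theorem}

The privacy part of $k\tau_k^2$ has three regimes. It is of order
\[
\frac1{n^2\eps^2}\times
\begin{cases}
k^2+k\Lambda^2, & \Lambda\le L_k,\\
k^2+k\Lambda L_k, & L_k\le\Lambda\le kL_k,\\
k^2L_k^2, & \Lambda\ge kL_k .
\end{cases}
\]
In particular, if $\delta\ge e^{-\sqrt k}$, the unknown support costs nothing in the privacy term, however large $d$ is. So for Gaussian data the order $(k\log d)^2/(n\eps)^2$ is in general too large. On the other hand, the term $k\Lambda\min(\Lambda,L_k)$ in the first two regimes exceeds the revised lower bound of \cite{CWZ} by a factor of up to $k$.

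The norm bound in $\Theta_k$ only removes the cost of locating $\theta$. Theorem \ref{est}(ii) below shows that, with no bound on the norm,
\[
n\ge C\left(\frac{kL_k}{\alpha^2}+\frac{k+\sqrt{k\min(\Lambda,L_k)\min(\Lambda,kL_k)}}{\alpha\eps}+\frac\Lambda\eps\right)
\]
observations suffice for error $\alpha\le1$ with probability $9/10$. Our results are information-theoretic: the estimator is not computationally efficient, and we have not tried to optimize constants.

\subsection{Extension to solid symmetric sets}

Let $\theta_{(1)}\ge\dots\ge\theta_{(d)}$ be the ordered absolute values of the entries of $\theta$. Call $\Theta$ \emph{solid and symmetric} if $\theta\in\Theta$ and $\eta_{(j)}\le\theta_{(j)}$ for all $j$ together imply $\eta\in\Theta$. Convexity is not required. Define
\[
r^2(\Theta):=\sup_{\theta\in\Theta}\ \sum_{j=1}^d\min\{\theta_{(j)}^2,\ \tau_j^2\}.
\]

\begin{theorem}\label{main}
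Suppose that $1/n\le\eps\le1$ and $0\le\delta\le\eps/n$. For every $d\ge1$ and every nonempty solid symmetric subset $\Theta$ of the unit ball of $\R^d$,
\[
c\,r^2(\Theta)\le R(\Theta)\le C\,r^2(\Theta).
\]
\end{theorem}

Thus $\tau_j$ is the effective noise level for the $j$th largest coordinate under privacy. For example, if $0<p<2$ and $0<\rho\le1$, then up to constants depending only on $p$,
\begin{equation}\label{lp}
R(\{\theta:\|\theta\|_p\le\rho\})\quad\text{is of order}\quad\max_{1\le k\le d}\ \min\{k\tau_k^2,\ \rho^2k^{1-2/p}\}.
\end{equation}

\subsection{Proof sketch}

The lower bound is Bayesian. We build one prior for each dyadic value of $j$, and the three terms of \eqref{tau} come from Fano's inequality, fingerprinting and group privacy. For the last term we erase about $\Lambda/L_j$ coordinates at once. This is the largest number whose locations cannot simply be disclosed with probability $\delta$.

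The upper bound is the main step. We select coordinates by sampling a set $S$ from a Gibbs distribution. The distribution rewards the size of $S$ and penalizes subsets of $S$ on which the mean of the data is too small. A hard cutoff excludes all sets with many null coordinates, and this removes the dependence on $d$. For privacy, sets near the cutoff must have probability at most $\delta$.

A single penalty does not achieve this, because up to $k$ coordinates may lie near the threshold. We therefore use penalties for subsets of doubly exponentially decreasing sizes. Each penalty is monotone in $S$, so deleting coordinates never increases it. This lets us compare partition functions from one size to the next, as in a Peierls argument.

Section \ref{sec:est} states the guarantee for the estimator and the two lemmas behind it. Theorem \ref{main} is proved in Section \ref{sec:main} and Theorem \ref{sparse} in Section \ref{sec:sparse}. Section \ref{sec:proofs} proves the statements of Section \ref{sec:est}.

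\section{Error Behavior of the Private Estimator}\label{sec:est}

In this section $0<\eps\le1$ and $0\le\delta\le1$ are arbitrary. We work with the approximately sparse vectors
\[
\mathcal S(k,\tau):=\Big\{\theta\in\R^d:\ \sum_{j=1}^d\min(\theta_j^2,\tau^2)\le k\tau^2\Big\}.
\]
This set contains every $k$-sparse vector.

\begin{theorem}\label{est}
There is a universal constant $C_0\ge1$ such that the following holds for all $1\le k\le d$ and $\tau\ge C_0\tau_k$.
\begin{enumerate}
\item[(i)] There is an $(\eps,\delta)$-private estimator such that
\begin{equation}\label{guar}
\P_\theta\{\|\hat\theta-\theta\|>C_0\sqrt k\,\tau\}\le1/10
\end{equation}
for every $\theta\in\mathcal S(k,\tau)$ with $\|\theta\|\le1$.
\item[(ii)] If also $C_0\sqrt k\,\tau\le1$ and $n\eps\ge C_0\Lambda$, there is an $(\eps,\delta)$-private estimator that satisfies \eqref{guar} for every $\theta\in\mathcal S(k,\tau)$.
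\end{enumerate}
\end{theorem}

The idea that a margin lets approximate privacy trade $\log d$ for $\log(1/\delta)$ is known from stability-based selection \cite{TS,CHS,DR}. Without a margin, private selection does cost $\log d$ \cite{SU}. The usual way to select $k$ coordinates is by composition, and this multiplies $k^2$ by a power of $\log(1/\delta)$. Theorem \ref{est} avoids that factor. Its use of many scales is related in spirit to the iterative error correction of \cite{GKM}, although here all scales enter a single sampling step.

We need two lemmas. The first is the restricted exponential mechanism of Brown et al.\ \cite{BGSUZ}, which combines the exponential mechanism \cite{MT} with propose-test-release \cite{DL}. We state it, and later prove it, in the form that we use.

\begin{lemma}\label{safe}
Let $\mathcal Z$ be countable, $\Gamma\ge1$ and $T\in\R$. Let $f(z,x)$ and $s(z,x)$ be functions of $z\in\mathcal Z$ and a data set $x$ that change by at most $\eps/4$ and $1$, respectively, when one record is replaced. Let $\mu_x$ be the probability measure on $\mathcal Z$ with weights proportional to
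\[
e^{-f(z,x)}\,\one\{s(z,x)\le T\}.
\]
Call $x$ \emph{safe} if these weights have a finite positive sum and $\mu_x\{z:s(z,x)>T-1\}\le e^{-\Gamma}$.

There is an $(\eps,2e^{-\Gamma})$-private mechanism with the following property. If every data set within Hamming distance $5\Gamma/\eps$ of $x$ is safe, then the law of the output on $x$ is within total variation distance $e^{-\Gamma}$ of $\mu_x$.
\end{lemma}

In our applications each record enters $f$ and $s$ only through a summary with countably many values, so no questions of measurability arise. The second lemma is the new ingredient.

\begin{lemma}\label{select}
There is a universal constant $C_1$ with the following property. Let $I\subseteq\{1,\dots,d\}$, let $K\le d$ be a positive integer, and let $b\in\R$, $w>0$ and $L,\Gamma\ge1$. Put $q:=\lfloor\Gamma/L\rfloor$ and $\ell:=\min(L,\Gamma)$. Assume that
\begin{equation}\label{ass1}
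K>80q,\qquad L\ge\log\frac{ed}{\max(q,1)},\qquad Kw^2\le1,
\end{equation}
\begin{equation}\label{ass2}
nw^2\ge C_1L,\qquad n\eps w\ge C_1\big(\sqrt K+\sqrt{\Gamma\ell}\big).
\end{equation}
Then there is an $(\eps,2e^{-\Gamma})$-private random set $\hat S\subseteq I$ such that, whenever
\[
G:=\{j\in I:\theta_j>b-2w\}
\]
has at most $K$ elements, the following two statements hold with probability at least $1-6e^{-\ell}$.
\begin{enumerate}
\item[(a)] $|\hat S\setminus G|\le q$.
\item[(b)] If at most $K/80$ indices $j\in I$ satisfy $b\le\theta_j<b+w$, then $\hat S$ contains all but at most $K/20$ of the indices $j\in I$ with $\theta_j\ge b+w$.
\end{enumerate}
\end{lemma}

We prove the main theorems first and return to these statements in Section \ref{sec:proofs}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

We start with a regularity property of the sequence \eqref{tau}:
\begin{equation}\label{reg}
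\frac ij\,\tau_j^2\le\tau_i^2\le\Big(1+\log\frac ji\Big)\tau_j^2\qquad\text{for }i\le j.
\end{equation}
The first inequality holds because each term of $\tau_j^2/j$ is nonincreasing in $j$. The second holds because $L_i\le(1+\log(j/i))L_j$ and $iL_i\le jL_j$. The second inequality also shows that $j\tau_j^2$ is nondecreasing. Write $r=r(\Theta)$.

\medskip\noindent\textbf{Upper bound.}
Suppose that $\theta\in\Theta$ and $\theta_{(j)}\ge\tau_j$. Then \eqref{reg} gives
\[
r^2\ge\sum_{i\le j}\frac ij\,\tau_j^2\ge\frac{j\tau_j^2}2 .
\]
If $\tau_1^2>2r^2$, it follows that $\theta_{(j)}<\tau_j$ for all $j$. In that case $\|\theta\|\le r$ on $\Theta$ and the estimator $0$ suffices.

Otherwise $r^2\ge1/(2n)$. Let $k_0$ be the largest index with $k_0\tau_{k_0}^2\le2r^2$. For $\theta\in\Theta$ and $j>k_0$ we have $\theta_{(j)}<\tau_j$, so $\sum_{j>k_0}\theta_{(j)}^2\le r^2$. Put $k=\min(2k_0,d)$. Then $k\tau_k^2\le8r^2$ by \eqref{reg}, and $\Theta\subseteq\mathcal S(k,\tau)$ whenever $k\tau^2\ge2r^2$.

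For $1\le t\le n$, replacing $n$ by $\lfloor n/t\rfloor$ multiplies $\tau_k$ by at most $2t$. Apply Theorem \ref{est}(i) with $\tau=2tC_0\sqrt{8r^2/k}$. It gives a private estimator that uses $\lfloor n/t\rfloor$ records and has error at most $6C_0^2tr$ with probability at least $9/10$.

We pass to expected loss by majority votes and a selection rule of Lepski's type \cite{Lepski}. Let $t_i=10i2^i$ and $\rho_i=6C_0^2t_ir$, and let $J\ge0$ be the number of $i\ge1$ with $t_i\le n$. For each $i\le J$, compute $10i$ such estimates with $t=t_i$. All batches can be taken disjoint, since $\sum_i10i/t_i\le1$. The collection of estimates is therefore $(\eps,\delta)$-private.

Let $\mathcal B_i$ be the set of points of the unit ball that lie within $\rho_i$ of more than half of the estimates of level $i$. Its diameter is at most $2\rho_i$. By Hoeffding's inequality, $\P\{\theta\notin\mathcal B_i\}\le e^{-3i}$. Let $\mathcal B_{J+1}$ be the unit ball, whose diameter is at most $2\rho_{J+1}$ because $t_{J+1}>n$.

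Output a point of $\mathcal B_i\cap\dots\cap\mathcal B_{J+1}$ for the smallest $i$ for which this set is nonempty. Let $i_0$ be the last level with $\theta\notin\mathcal B_{i_0}$, or $i_0=0$ if there is none. Then the error is at most $2\rho_{i_0+1}$. Hence
\[
\E_\theta\|\hat\theta-\theta\|^2\le\sum_{i\ge0}4\rho_{i+1}^2e^{-3i}\le Cr^2 .
\]

\medskip\noindent\textbf{Lower bound.}
Write $\tau_k(m)$ for the value of $\tau_k$ when $d$ is replaced by $m$. We first treat a single scale.

\begin{lemma}\label{bayes}
Under the assumptions of Theorem \ref{main} on $\eps$ and $\delta$, let $1\le k\le m$ and $0<a\le c_0\min\{1,\tau_k(m)\}$, where $c_0$ is a small universal constant. There is a prior on the $k$-sparse vectors in $[-a,a]^m$ under which every $(\eps,\delta)$-private estimator has Bayes risk at least $ka^2/200$.
\end{lemma}

\begin{proof}
Let $L=\log(em/k)$ and $D=2\lfloor m/k\rfloor$, so that $\log D\le L+1$ and $L\le3\log D$. At least one of the following holds, with a constant $c$ that tends to zero with $c_0$:
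\begin{enumerate}
\item $a^2\le cL/n$;
\item $a^2\le ck/(n\eps)^2$;
\item $a^2\le c\min(\Lambda,L)\min(\Lambda,kL)/(n\eps)^2$, with $D\ge2^{12}$ and $\Lambda\ge20$.
\end{enumerate}
Indeed, if $D<2^{12}$ or $\Lambda<20$, then $\min(\Lambda,L)\min(\Lambda,kL)\le Ck$. In each case we suppose that some private estimator has Bayes risk below $ka^2/200$ and derive a contradiction.

In Cases 1 and 3 we use the following prior. Take $k$ disjoint blocks of $D/2$ coordinates. Independently in each block, choose one coordinate and one sign uniformly, and put the value $\pm a$ there. Decode each block of $\hat\theta$ to the nearest of its $D$ possible values. A wrong decision costs squared error at least $a^2/2$, so the error probability averaged over the blocks is at most $1/100$.

\emph{Case 1.} Some block is decoded with error probability at most $1/100$. By Fano's inequality, its mutual information with the data is at least $\frac12\log D$. This information is also at most $na^2/2$, which is a contradiction for small $c$.

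\emph{Case 3.} We use the coupling method of \cite{KV,ASZ}. Let $j=\min\{k,\max(1,\lfloor\Lambda/L\rfloor)\}$ and take the $j$ blocks with the smallest error probabilities. Let $E$ be the event that at least half of them are decoded correctly. By Markov's inequality, $\P(E)\ge0.98$.

Let $\theta'$ be $\theta$ with these blocks set to zero. If the estimator is run on data with mean $\theta'$, its output is independent of the erased blocks. The event $E$ then has probability at most $2^jD^{-j/2}\le D^{-j/3}$.

The total variation distance between $N(\theta,I)$ and $N(\theta',I)$ is at most $a\sqrt j/2$. So the two samples can be coupled to differ in at most $g:=na\sqrt j$ records with probability at least $1/2$. Iterating the definition of privacy gives
\[
0.48\le e^{\eps g}\big(D^{-j/3}+\delta/\eps\big).
\]
Since $\delta\le\eps/n\le\eps^2$, we have $\delta/\eps\le\sqrt\delta\le e^{-\Lambda/3}$. Put $H=\frac13\min(j\log D,\Lambda)$, which is at least $2.7$. Then $\eps g\ge H-1.5\ge H/3$, and so
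\[
(n\eps a)^2\ge\frac{\min(jL,\Lambda)^2}{729\,j}\ge\frac{\min(\Lambda,L)\min(\Lambda,kL)}{1458}.
\]
The last inequality is checked separately for $\Lambda\le L$, $L<\Lambda\le kL$ and $\Lambda>kL$. This is a contradiction for small $c$.

\emph{Case 2.} This is a fingerprinting argument \cite{BUV,KLSU}, in the form of the score attack \cite{Score}. Work in the first $k$ coordinates, with the prior density
\[
\varpi(\theta)=\prod_{j\le k}a^{-1}\cos^2\frac{\pi\theta_j}{2a}\qquad\text{on }[-a,a]^k .
\]
It satisfies $\E\|\nabla\log\varpi\|^2=k\pi^2/a^2$. After a projection we may assume that $\hat\theta$ takes values in the cube, so that $\|\hat\theta-\theta\|\le B:=2a\sqrt k$.

Let $Y_i=\langle\hat\theta-\theta,X_i-\theta\rangle$. Differentiating under the integral gives $\sum_i\E_\theta Y_i=\operatorname{div}\E_\theta\hat\theta$. Integration by parts and the Cauchy--Schwarz inequality then give
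\begin{equation}\label{complete}
\sum_{i=1}^n\E Y_i=k-\E\langle\hat\theta-\theta,\nabla\log\varpi\rangle\ge k-\frac{\pi k}{\sqrt{200}}\ge\frac k2 .
\end{equation}
Define $Y_i'$ like $Y_i$, but with $\hat\theta$ computed after replacing $X_i$ by an independent copy. Then $\E Y_i'=0$ and $\E|Y_i'|\le B$. Both variables are bounded by $B\|X_i-\theta\|$. Applying privacy to their positive and negative parts, conditionally on the data, yields
\[
\E Y_i\le(e^\eps-e^{-\eps})B/2+2\delta B\sqrt k .
\]
Since $n\delta\le1$, we get $\sum_i\E Y_i\le3n\eps a\sqrt k+4ak$. This contradicts \eqref{complete} when $c_0$ is small.
\end{proof}

Now fix $\theta\in\Theta$. For each integer $g\ge0$ with $2^{g+1}-1\le d$, put
\[
a_g=c_1\min\{\theta_{(2^{g+1}-1)},\ \tau_{2^g}\},
\]
where $c_1\le1$ is a small universal constant. Grouping the indices into the ranges $2^{g+1}-1\le j\le2^{g+2}-2$ and using \eqref{reg}, we obtain
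\begin{equation}\label{dyadic}
\sum_j\min\{\theta_{(j)}^2,\tau_j^2\}\le C\sum_g2^ga_g^2 .
\end{equation}
Suppose that $\eta$ is a sum of vectors with disjoint supports, where the $g$th vector has at most $2^g$ nonzero entries, each of size at most $a_g$. For $2^g\le j<2^{g+1}$, the vectors with index below $g$ supply fewer than $j$ entries. Hence $\eta_{(j)}\le\theta_{(j)}$ for all $j$, and $\eta\in\Theta$.

For each $g$ with $2^g\le d/16$, reserve $m_g=\lfloor\sqrt{2^gd}/4\rfloor\ge2^g$ coordinates. These sets can be chosen disjoint because $\sum_gm_g\le d$. Moreover $\log(em_g/2^g)\ge cL_{2^g}$, so $\tau_{2^g}(m_g)\ge c\tau_{2^g}$. If $c_1$ is small, Lemma \ref{bayes} applies to each set with $k=2^g$ and $a=a_g$. (Scales with $a_g=0$ are omitted.)

Take the product of these priors, which is supported on $\Theta$. The Bayes risks add. Indeed, a private estimator of the coordinates in one set can generate the other coordinates of the records by itself and remains private. Thus
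\[
R(\Theta)\ge\frac1{200}\sum_{g:\,2^g\le d/16}2^ga_g^2 .
\]
At most four values of $g$ remain. For each of them, Lemma \ref{bayes} with $m=d$ gives $R(\Theta)\ge2^ga_g^2/200$. Combining these bounds with \eqref{dyadic} and taking the supremum over $\theta$ proves $R(\Theta)\ge cr^2$. \qed

\section{Proof of Theorem \ref{sparse}}\label{sec:sparse}

The set $\Theta_k$ is solid and symmetric, so it suffices to compute $r^2(\Theta_k)$. By \eqref{reg},
\begin{equation}\label{flat}
\sum_{j\le k}\tau_j^2\le2k\tau_k^2,\qquad\text{and}\qquad\sum_{j\le k}\min(a^2,\tau_j^2)\ge\frac{ka^2}2\quad\text{for }0\le a\le\tau_k .
\end{equation}
The first inequality gives $r^2(\Theta_k)\le\min(1,2k\tau_k^2)$. Apply the second to the vector with $k$ entries equal to $\min(\tau_k,k^{-1/2})$. It gives $r^2(\Theta_k)\ge\frac12\min(1,k\tau_k^2)$. Theorem \ref{main} completes the proof. \qed

\medskip
The same argument proves \eqref{lp}. For the lower bound, use vectors with $k$ entries equal to $\min(\tau_k,\rho k^{-1/p})$. For the upper bound, let $k$ be the largest index with $\tau_k\le\rho k^{-1/p}$, or $k=0$ if there is none. Since $\theta_{(j)}\le\rho j^{-1/p}$,
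\[
r^2\le2k\tau_k^2+\rho^2\sum_{k<j\le d}j^{-2/p},
\]
where the first term is omitted if $k=0$. Up to constants depending on $p$, the two terms are bounded by the $k$th and $(k+1)$th entries of the maximum in \eqref{lp}.

\section{Proofs of Theorem \ref{est} and Lemmas \ref{safe} and \ref{select}}\label{sec:proofs}

We prove the lemmas first. For a unit vector $u$ and $v\in\R$, let
\[
F(u,v):=\sum_{i=1}^n\Big(\one\{\langle u,X_i\rangle\le v\}-\frac12\Big).
\]
Replacing one record changes $F(u,v)$ by at most one. We have $\E F(u,v)=n\psi(v-\langle u,\theta\rangle)$, where $\psi=\Phi-\frac12$ and $\Phi$ is the standard normal distribution function. The function $\psi$ is odd, increasing and $0.4$-Lipschitz, and $\psi(v)\ge v/5$ on $[0,2]$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that, for each $u$ and each $h>0$,
\begin{equation}\label{dkw}
\P\Big\{\sup_v|F(u,v)-\E F(u,v)|>\sqrt{nh}\Big\}\le2e^{-2h}.
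\end{equation}

\begin{proof}[Proof of Lemma \ref{safe}]
Write $\eta=e^{-\Gamma}$. Let $x,x'$ be safe and differ in one record, and let $\mathcal C$ be the intersection of the supports of $\mu_x$ and $\mu_{x'}$. A point of either support that is outside $\mathcal C$ has score above $T-1$. So both measures give mass at least $1-\eta$ to $\mathcal C$. Also $\mu_x(E\mid\mathcal C)\le e^{\eps/2}\mu_{x'}(E\mid\mathcal C)$ for every $E$. Hence
\begin{equation}\label{close}
\mu_x(E)\le\eta+\mu_x(E\mid\mathcal C)\le2\eta+(1-\eta)\mu_x(E\mid\mathcal C)\le2\eta+e^{\eps/2}\mu_{x'}(E).
\end{equation}

Let $h(x)$ be the Hamming distance from $x$ to the nearest unsafe data set. Let $\zeta$ be a Laplace variable with scale $2/\eps$. If $h(x)+\zeta>1+2\Gamma/\eps$ and $\mu_x$ is defined, output a sample from $\mu_x$. Otherwise output a fixed point of $\mathcal Z$.

Let $p(x)$ be the probability that the test is passed. Both $p(x)$ and $1-p(x)$ change by a factor of at most $e^{\eps/2}$ when one record is replaced. If $h(x)\le1$, then $p(x)\le\eta$, and the privacy inequality for $x$ against any neighbor follows. If $h(x)\ge2$, then $x$ and its neighbors are safe, and it follows from \eqref{close}. Finally, $h(x)>5\Gamma/\eps$ implies $1-p(x)\le\eta$.
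\end{proof}

\begin{proof}[Proof of Lemma \ref{select}]
Note that $K\ge q+1$ and $(q+1)\ell\ge\Gamma$. Put $\lambda=240(1+\Gamma/K)$. Then
\begin{equation}\label{lam}
\lambda\sqrt K\le240\big(\sqrt K+\sqrt{\Gamma\ell}\big),\qquad q(L+\lambda)\le244\,\Gamma .
\end{equation}
By \eqref{ass1}, the number of subsets of $\{1,\dots,d\}$ with at most $q$ elements is at most $e^{qL}$.

\medskip\noindent\textbf{1. The scales.}
For $m\ge0$, let
\[
a_m=(3/2)^m,\qquad y_m=Ke^{1-a_m},\qquad j_m=\lceil y_m\rceil .
\]
Let $M$ be the least $m\ge1$ with $y_m\le q+1$. Then $y_{M-1}\ge q+1$, so $a_{M-1}\le L$ by \eqref{ass1}. Also $j_M\le q+1$. For $1\le m\le M$, put
\[
\Delta_m=w2^{-m-2}+10\sqrt{\frac{a_m+L/j_m}n}.
\]
The $a_m$ increase at least geometrically and the $y_m$ decrease at least geometrically. Therefore $\sum_{m\le M}\sqrt{a_m}\le C\sqrt L$ and $\sum_{m\le M}j_m^{-1/2}\le C$. By \eqref{ass2}, $2\sum_m\Delta_m\le w$ if $C_1$ is large.

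Define $\beta_0=b+w$ and $\beta_m=\beta_{m-1}-2\Delta_m$, so that $\beta_M\ge b$.

\medskip\noindent\textbf{2. The mechanism.}
For a nonempty set $T\subseteq I$, let $u_T=\one_T/\sqrt{|T|}$. For $S\subseteq I$, define
\[
s_{j,v}(S)=\max\Big(\{0\}\cup\{F(u_T,v\sqrt j):\ T\subseteq S,\ |T|=j\}\Big).
\]
This score is nondecreasing in $S$ and changes by at most one when a record is replaced. The mean of $F(u_T,v\sqrt j)$ is $n\psi(\sqrt j\,(v-\bar\theta_T))$, where $\bar\theta_T$ is the average of $\theta$ over $T$. Put
\[
s_m=s_{j_m,\,\beta_m+\Delta_m},\qquad s_*=s_{q+1,\,b-w},\qquad\eps_m=\eps2^{-m-3},
\]
\[
D_m=n\sqrt{j_m}\,\Delta_m/10,\qquad D=n\sqrt{q+1}\,w/10 .
\]
Let $\hat S$ be the output of Lemma \ref{safe} on the subsets of $I$, with score $s_*$, cutoff $D/2$ and
\[
f(S)=-\lambda|S|+\sum_{m=1}^M\eps_ms_m(S)+\frac\eps8\,s_*(S).
\]
Since $\sum_m\eps_m+\eps/8\le\eps/4$, this mechanism is $(\eps,2e^{-\Gamma})$-private. It remains to prove (a) and (b).

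\medskip\noindent\textbf{3. A good event.}
Let $B_m=\{j\in G:\theta_j<\beta_m\}$, so that $B_0\supseteq B_1\supseteq\dots\supseteq B_M$. Let $G_0=G\setminus B_0$.

The set $G$ has at most $e^{a_mj_m}$ subsets of size $j_m$. Apply \eqref{dkw} to each of them with $h=a_mj_m+L$, for which $\sqrt{nh}\le D_m$. The set $I$ has at most $e^{(q+1)L}$ subsets of size $q+1$. Apply \eqref{dkw} to each of them with $h=(q+1)L$, for which $\sqrt{nh}\le D$. With probability at least $1-3e^{-L}$, all these deviation bounds hold.

We have $\sqrt{j_m}\Delta_m\le1$ and $\sqrt{q+1}\,w\le1$ by \eqref{ass1}. So the bound $\psi(v)\ge v/5$ gives the following on this event:
\begin{align}
S\subseteq G\setminus B_{m-1}&\ \Longrightarrow\ s_m(S)=0,&
|S\cap B_m|\ge j_m&\ \Longrightarrow\ s_m(S)\ge D_m,\label{levm}\\
S\subseteq G\setminus B_M&\ \Longrightarrow\ s_*(S)=0,&
|S\setminus G|>q&\ \Longrightarrow\ s_*(S)\ge D.\label{levs}
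\end{align}
Fix a data set $X$ in this event.

\medskip\noindent\textbf{4. Comparison of partition functions.}
For $0\le m\le M$, let
\[
W_m(S)=\exp\Big(\lambda|S|-\sum_{i=1}^m\eps_is_i(S)\Big).
\]
Monotonicity of the scores gives
\begin{equation}\label{delete}
W_m(S)\le e^{\lambda|U|}\,W_m(S\setminus U)\qquad\text{for }U\subseteq S.
\end{equation}
Fix $V\subseteq G_0$. Let $Z_m$ be the sum of $W_m(S)$ over all $S\subseteq G$ with $S\cap G_0=V$. Let $Z_m^\circ$ be the same sum restricted to sets disjoint from $B_m$. The first part of \eqref{levm} shows that $Z_m^\circ\ge Z_{m-1}^\circ$.

Split $Z_m$ according to whether $|S\cap B_m|<j_m$. If so, use \eqref{delete} with $U=S\cap B_m$. If not, use the second part of \eqref{levm}. For $m\ge1$ this gives
\begin{equation}\label{rec}
Z_m\le Q_mZ_m^\circ+e^{-\eps_mD_m}Z_{m-1},\qquad Q_m:=\sum_{U\subseteq B_m,\ |U|<j_m}e^{\lambda|U|}.
\end{equation}
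Put $H_m=y_m(\lambda+a_m)$. Since $\sum_{i\le y}\binom Ki\le(eK/y)^y$ for $0<y\le K$, we have $Q_m\le e^{H_m}$. Also $Z_0\le(1+e^\lambda)^KZ_0^\circ\le e^{H_0}Z_0^\circ$.

We claim that
\begin{equation}\label{gain}
\eps_mD_m\ge H_{m-1}+1\qquad\text{for }1\le m\le M.
\end{equation}
The left side is at least $4^{-m}n\eps w\sqrt{y_m}/320$. The right side is at most $4\lambda a_{m-1}y_{m-1}$, because $y_{m-1}\ge1$. Moreover
\[
y_{m-1}/\sqrt{y_m}=\sqrt K\,e^{1/2-a_{m-1}/4}.
\]
The supremum of $4^ma_{m-1}e^{-a_{m-1}/4}$ over $m\ge1$ is a finite universal constant. So \eqref{gain} follows from \eqref{ass2} and \eqref{lam} if $C_1$ is large.

By \eqref{rec}, \eqref{gain} and induction, $Z_m\le(Q_m+1)Z_m^\circ$ for $1\le m\le M$. At the last scale $j_M\le q+1$, so $Q_M\le e^{q(L+\lambda)}$. We apply \eqref{delete} once more, with $U=S\setminus G$, and write $Z_M^\circ(V)$ to show the dependence on $V$. The result is
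\begin{equation}\label{key}
\sum_{S\subseteq I:\ |S\setminus G|\le q,\ S\cap G_0=V}W_M(S)\le2e^{2q(L+\lambda)}Z_M^\circ(V).
\end{equation}

\medskip\noindent\textbf{5. Safety.}
Let $t=5\Gamma/\eps$. By \eqref{ass2}, $\eps D\ge C_1\Gamma/10$, so we may assume that $t\le D/4$. Let $x$ be any data set within Hamming distance $t$ of $X$. Every score at $x$ is within $t$ of its value at $X$.

By \eqref{levs}, every set in the support of $\mu_x$ has $|S\setminus G|\le q$, and every subset of $G\setminus B_M$ belongs to this support. The total weight at $x$ is therefore at least $e^{-\eps t/4}\sum_VZ_M^\circ(V)$. By \eqref{key}, the weight of the sets in the support with $s_*>D/2-1$ is at most
\[
\exp\Big(\frac{\eps t}8-\frac\eps8\Big(\frac D2-1\Big)\Big)\cdot2e^{2q(L+\lambda)}\sum_VZ_M^\circ(V).
\]
By \eqref{lam}, the ratio of these two quantities is at most $\exp(C\Gamma-\eps D/16)$. This is at most $e^{-\Gamma}$ for large $C_1$. Hence $x$ is safe.

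It follows that the law of $\hat S$ is within total variation distance $e^{-\Gamma}$ of $\mu_X$. Every set in the support of $\mu_X$ satisfies (a).

\medskip\noindent\textbf{6. Accuracy.}
All scores of $G_0$ vanish, so the total weight at $X$ is at least $e^{\lambda|G_0|}$. Under the hypothesis of (b), $|B_0\setminus B_M|\le K/80$. Hence
\[
Z_M^\circ(V)\le e^{\lambda|V|+(\lambda+1)K/80}.
\]
Sum \eqref{key} over the at most $2^K$ sets $V$ with $|G_0\setminus V|>K/20$. Using $q\le K/80$ and $qL\le\Gamma$, we get
\[
\mu_X\{S:|G_0\setminus S|>K/20\}\le2\exp\Big(K+2\Gamma+\frac{3\lambda K}{80}-\frac{\lambda K}{20}\Big)\le2e^{-\Gamma}.
\]
The total failure probability is at most $3e^{-L}+3e^{-\Gamma}\le6e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Put $\gamma=\sqrt k\,\tau$. We may assume that $\gamma\le1$, since otherwise the estimator $0$ proves (i). Each step below uses its own batch of records and is $(\eps,\delta)$-private given the earlier outputs. The whole procedure is therefore $(\eps,\delta)$-private.

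\medskip\noindent\textbf{1. Parameters.}
For a large universal constant $C_2$, let
\[
L=C_2L_k,\qquad\Gamma=\max\{C_2\Lambda,\ k/L,\ \sqrt k\},\qquad\Gamma_k=\min(\Gamma,kL).
\]
Let $q=\lfloor\Gamma/L\rfloor$ and $\ell=\min(L,\Gamma)\ge C_2$. If $\delta=0$, then $\Gamma=q=\infty$. In all cases $2e^{-\Gamma}\le\delta$ and $k\ell\ge\Gamma_k$.

Considering the three terms in the definition of $\Gamma$ shows that
\[
\ell\,\Gamma_k\le C_2^2\min(\Lambda,L_k)\min(\Lambda,kL_k)+k .
\]
So the assumption $\tau\ge C_0\tau_k$ gives
\begin{equation}\label{budget}
n\tau^2\ge C_3L,\qquad n\eps\tau\ge C_3\big(\sqrt k+\sqrt{\ell\,\Gamma_k}\big),
\end{equation}
where $C_3$ can be made as large as we wish by the choice of $C_0$.

If $\Gamma\ge L$, then $q\ge k/(2L^2)$. If $\Gamma<L$, then $k\le\ell^2$. Hence, for large $C_2$,
\begin{equation}\label{qbig}
\frac k{\max(q,1)}\le2\ell^2,\qquad\log\frac{ed}{\max(q,1)}\le L_k+\log(2L^2)\le L .
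\end{equation}

\medskip\noindent\textbf{2. Selection.}
Let $K_i=\lfloor k20^{-i}\rfloor$, and let $N\ge0$ be the first index with $K_N\le80q$. By \eqref{qbig}, $N\le\ell$. If $N\ge1$, then $k\ge q+1$, and so $\Gamma_k=\Gamma$.

We look for the large positive coordinates in rounds $i=0,\dots,N-1$. Let $I_i$ be the set of coordinates not selected before round $i$. We maintain the invariant
\begin{equation}\label{inv}
|\{j\in I_i:\theta_j>3^i\tau\}|\le K_i ,
\end{equation}
which holds for $i=0$ because $\theta\in\mathcal S(k,\tau)$.

In round $i$, apply Lemma \ref{select} eighty times, with
\[
I=I_i,\qquad K=K_i,\qquad w=3^i\tau/80,\qquad b=2\cdot3^i\tau+lw\quad(l=0,\dots,79).
\]
Each application uses a fresh batch of $n_i=\lfloor2^{-i}n/1000\rfloor$ records. Select the union of the outputs.

We check the hypotheses of the lemma. We have $K_iw^2\le\gamma^2\le1$, so \eqref{ass1} follows from \eqref{qbig} and $i<N$. Since $w\le1$, we have $2^{-i}n\ge2^{-i}nw^2\ge n\tau^2/6400$, which is large. Thus $n_i\ge2^{-i}n/2000$, and \eqref{ass2} follows from \eqref{budget}. Finally, $b-2w\ge3^i\tau$, so $|G|\le K_i$ by \eqref{inv}.

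The eighty intervals $[b,b+w)$ are disjoint and lie in $(3^i\tau,3^{i+1}\tau)$. One of them therefore contains $\theta_j$ for at most $K_i/80$ indices $j\in I_i$. If all applications succeed, then (b) gives \eqref{inv} for $i+1$. By (a), the round selects at most $K_i+80q\le2K_i$ coordinates.

Repeat the procedure for the negative coordinates, using the negatives of further records. Let $\hat S$ be the set of all selected coordinates. Together the two runs use at most $n/2$ records. They fail with probability at most $960\,\ell e^{-\ell}$, which is at most $1/30$ for large $C_2$. On success $|\hat S|\le6k$. If $|\hat S|>6k$, we output $0$.

Assume success, and let $U=\{j\notin\hat S:|\theta_j|>3^N\tau\}$. Then $|U|\le\kappa:=\min(k,160q)$. By \eqref{inv} and the definition of $\mathcal S(k,\tau)$,
\[
\sum_{j\notin\hat S\cup U}\theta_j^2\le k\tau^2+2\sum_{i<N}K_i9^{i+1}\tau^2\le35\gamma^2 .
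\]
Consider the set of candidates
\[
\mathcal Z=\{z\in\tau\mathbb Z^d:\ |\operatorname{supp}(z)\setminus\hat S|\le\kappa\}.
\]
Round $\theta$ toward zero on $\hat S\cup U$ and set its other entries to zero. This gives $z^*\in\mathcal Z$ with $\|z^*-\theta\|\le7\gamma$ and $\|z^*\|\le\|\theta\|$.

\medskip\noindent\textbf{3. A depth score.}
Use the remaining $n'\ge n/2$ records to define $F$. There is a set $\mathcal U$ of at most $e^{21kL_k}$ unit vectors such that $\max_{u\in\mathcal U}\langle u,\xi\rangle\ge\|\xi\|/2$ for every $\xi$ with at most $8k$ nonzero entries. To obtain it, take a $1/2$-net of the unit sphere in each coordinate subspace of dimension $\min(8k,d)$. We perturb the points slightly so that they are proportional to integer vectors. Put
\[
s(z)=\max_{u\in\mathcal U}F(u,\langle u,z\rangle),\qquad\rho(z)=\|z-z^*\|.
\]
By \eqref{dkw} and \eqref{budget}, with probability at least $29/30$ we have $|F(u,v)-\E F(u,v)|\le n'\gamma$ for all $u\in\mathcal U$ and all $v$. For $z\in\mathcal Z$, the vector $z-z^*$ has at most $8k$ nonzero entries. So on this event
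\begin{equation}\label{depth}
\frac{\min(\rho(z),2)}{10}-4\gamma\le\frac{s(z)}{n'}\le0.4\,\rho(z)+4\gamma\qquad\text{for all }z\in\mathcal Z .
\end{equation}

The support of $z-z^*$ lies in $\hat S\cup U\cup U'$ for one of at most $e^{\kappa L}$ sets $U'$ with $|U'|\le\kappa$. Also $\rho(z)\ge\|z-z^*\|_1/\sqrt{8k}$, and $\eps n'\tau\ge80\sqrt{8k}$ by \eqref{budget}. Summing coordinate by coordinate gives
\[
\sum_{z\in\mathcal Z}e^{-\eps n'\rho(z)/80}\le e^{\kappa L}\Big(\sum_{i\in\mathbb Z}e^{-|i|}\Big)^{8k}\le e^{160\Gamma_k+8k}\le e^{\eps n'\gamma}.
\]
The last step uses \eqref{budget} and $k\ell\ge\Gamma_k$. Together with \eqref{depth}, this shows that for every $\rho_0\ge0$,
\begin{equation}\label{tail}
\sum_{z\in\mathcal Z:\ \rho_0\le\rho(z)\le2}e^{-\eps(s(z)-s(z^*))/4}\le\exp\big(\eps n'(3\gamma-\rho_0/80)\big).
\end{equation}

\medskip\noindent\textbf{4. Proof of (i).}
Sample $\hat\theta$ from $\{z\in\mathcal Z:\|z\|\le1\}$ with probability proportional to $e^{-\eps s(z)/4}$. This step is $(\eps,0)$-private. The point $z^*$ is a candidate, and every candidate has $\rho(z)\le2$. By \eqref{tail}, the probability that $\rho(\hat\theta)\ge320\gamma$ is at most $e^{-\eps n'\gamma}\le e^{-8}$. Thus $\|\hat\theta-\theta\|\le327\gamma$ with probability at least $9/10$.

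\medskip\noindent\textbf{5. Proof of (ii).}
Apply Lemma \ref{safe} on $\mathcal Z$ with $f=\eps s/4$, cutoff $n'/10$, and $\Lambda+4$ in place of $\Gamma$. Put $t=5(\Lambda+4)/\eps$. By the assumptions of (ii), both $\gamma$ and $(t+1)/n'$ are as small as we wish when $C_0$ is large.

Let $x$ be within Hamming distance $t$ of the observed data. By \eqref{depth}, the support of $\mu_x$ contains $z^*$ and lies in the finite set $\{\rho<2\}$. Every point of it with score above $n'/10-1$ has $\rho\ge1/5$. By \eqref{tail}, the $\mu_x$-probability of these points is at most
\[
\exp\big(\eps t/2+\eps n'(3\gamma-1/400)\big)\le e^{-(\Lambda+4)} .
\]
So $x$ is safe. The law of the output is therefore within total variation distance $e^{-5}$ of the restricted Gibbs measure at the observed data. Under that measure, \eqref{tail} again bounds the probability of $\rho\ge320\gamma$ by $e^{-8}$. The failure probabilities add up to less than $1/10$, which proves (ii).
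\end{proof}

\end{document}
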